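# The Eyring–Kramers law for the Kuramoto ring, uniformly in the number of oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund, Medvedev and Simpson proved an Eyring–Kramers law for transitions between twisted states of the noisy nearest-neighbour Kuramoto model with a fixed number $n$ of oscillators. We prove a law with relative error $O(\beta^{-1/2})$, uniformly for $n\le e^{\kappa\beta}$, where $\beta$ is the inverse temperature. It contains a new factor, and for a fixed winding number the original formula holds in this range exactly when $n=o(\beta)$. We also prove that the spectral gap is asymptotic to $\frac{8\pi}{3}\beta e^{-2\beta}$ for all $n\gg\beta$, and that the winding number converges to a simple random walk for $\beta\ll n\ll e^{2\beta}$.

## 1. Introduction

### 1.1 The model

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For $\theta\in\mathbb T^n$, indexed by $\mathbb Z/n\mathbb Z$, put $x_j=\theta_{j+1}-\theta_j$, $V(y)=1-\cos y$ and $H=\sum_jV(x_j)$. We study
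$$d\theta_t=-\nabla H(\theta_t)\,dt+\sqrt{2/\beta}\,d\mathsf B_t .$$
Its generator is $L$, its reversible probability measure is $\mu\propto e^{-\beta H}$, and its Dirichlet form is $\mathcal E(f)=\beta^{-1}\mu(|\nabla f|^2)$. This is the model of [BMS], with $\theta=2\pi u$ and $\beta=K/(2\pi\varepsilon)$. Our time is $2\pi K$ times theirs.

The bonds $x_t$ form a Markov process, which is the dynamics modulo global rotation. The winding number is $W=\frac1{2\pi}\sum x_j$, with representatives $x_j\in(-\pi,\pi]$. For $n\ge5$ set
$$a_k=\frac{2\pi k}{n},\qquad b_k=\frac{(2k+1)\pi}{n-2},\qquad h_k=n\cos a_{k+1}-(n-2)\cos b_k .$$
The $k$-twisted state is $x=a_k\mathbf 1$. The saddles between the states $k$ and $k+1$ are the $n$ cyclic shifts of $(\pi-b_k,b_k,\dots,b_k)$.

Let $\rho$ be the root in $(\frac13,\frac12)$ of $3\rho-1=\rho^n(3-\rho)$, and let $\lambda=(1-\rho)^2/\rho=\frac43+O(2^{-n})$. The classical Eyring–Kramers time for the transition $q+1\to q$ is
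$$T_q=\frac{2\pi}{n\lambda\cos b_q}\sqrt{1-\frac2n}\,\Big(\frac{\cos b_q}{\cos a_{q+1}}\Big)^{(n-1)/2}e^{\beta h_q}.$$

### 1.2 Best previous results

* **Berglund, Medvedev and Simpson** [BMS, Theorem 5.4]. Start from the state $q+1<n/4$. The mean time to reach small Euclidean balls around the states $|k|\le q$ is $T_q(1+R_n)$, where $R_n\to0$ as $\beta\to\infty$ with $n$ fixed. They leave the dependence of $R_n$ on $n$ open, and suggest that the convergence is uniform.
* **Cosco and Shapira** [CS]. For $C\log n\le\beta=o(n)$, starting from $\mu(\cdot\mid W=k)$, the winding number first changes at a time $e^{(2+o(1))\beta}/n$ with high probability.
* **Caputo, Ott and Shapira** [COS]. The spectral gap satisfies
$$c(n)\beta e^{(2-C/n)\beta}\le \mathrm{gap}^{-1}\le Cn^2\beta^{3/2}e^{2\beta}.$$
They also predict heuristically that $W$ performs a random walk.

Dimension-uniform Eyring–Kramers laws are known for discretised Allen–Cahn equations [BBM, BG, DL]. There the number of relevant wells and saddles stays bounded, whereas here it grows with $n$.

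### 1.3 New results

Define
$$\mathcal C_k=\Big\{x\in[-\tfrac\pi2,\tfrac\pi2]^n:\sum x_j=2\pi k\Big\},\qquad \mathcal N_k(t)=\{x\in\mathcal C_k:\|x-a_k\mathbf 1\|_\infty\le t\},$$
$$\Theta_q=\sum_{q<k<n/4}e^{-\beta n(\cos a_{q+1}-\cos a_k)},\qquad r=\frac{2}{3\pi}e^{-2\beta}.$$

**Theorem A.** For every $\eta\in(0,\frac14)$ there are $\kappa,C,\beta_0>0$ with the following property. Let $\beta\ge\beta_0$, $n\le e^{\kappa\beta}$ and $1\le q+1\le(\frac14-\eta)n$. Let $B=\bigcup_{|k|\le q}B_k$, where each $B_k\subset\mathcal C_k$ is compact and convex and $\mu(B_k\mid\mathcal N_k(\eta))\ge e^{-\kappa\beta}$. Then the hitting time of $B$ satisfies
$$\Big|\frac{\mathbb E_x\tau_B}{T_q\,\Theta_q}-1\Big|\le\frac{C}{\sqrt\beta}\qquad\text{for every }x\in\mathcal N_{q+1}(\kappa).$$

The choice $B_k=\mathcal C_k$ is always allowed. The balls of [BMS] are allowed when $n\le c\beta$ (see the end of Section 4), so Theorem A contains their theorem.

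For fixed $q$ and $\beta\to\infty$, the new factor behaves as follows.

* If $n/\beta\to0$, then $\Theta_q\to1$.
* If $n/\beta\to t\in(0,\infty)$, then $\Theta_q\to\sum_{k>q}e^{-2\pi^2(k^2-(q+1)^2)/t}$.
* If $n/\beta\to\infty$, then $\Theta_q\sim\sqrt{n/(8\pi\beta)}$.

In the last case the mean transition time is asymptotic to $\frac34\sqrt{\pi/(2n\beta)}\,e^{2\beta}$. It scales as $n^{-1/2}$ instead of $n^{-1}$.

**Corollary.** Fix $q$ and a sufficiently small radius for the balls. Let $\beta\to\infty$ with $4(q+1)<n\le e^{\kappa\beta}$. The remainder $R_n$ of [BMS] tends to $0$ if and only if $n/\beta\to0$. It tends to $\infty$ if $n/\beta\to\infty$.

**Theorem B.** There is an absolute constant $C_0$ such that, for $\beta\ge C_0$ and **all** $n\ge C_0\beta$, the spectral gap of $L$ on $\mathbb T^n$ is
$$\mathrm{gap}=\frac{8\pi}{3}\,\beta e^{-2\beta}\Big(1+O\big(\beta^{-1/2}+(\beta/n)^{1/2}\big)\Big).$$

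**Theorem C.** Let $\beta\to\infty$ with $n/\beta\to\infty$ and $ne^{-2\beta}\to0$. For the stationary process, $W(\theta_{t/(nr)})-W(\theta_0)$ converges in finite-dimensional distributions to the random walk on $\mathbb Z$ that jumps by $+1$ and by $-1$, each at rate $1$.

The condition $ne^{-2\beta}\to0$ says exactly that the time scale $1/(nr)$ diverges. We do not determine the best $\kappa$ in Theorem A.

The proof of Theorem A uses the potential-theoretic method of Bovier, Eckhoff, Gayrard and Klein [BEGK], including their estimate of capacities along lines. It can be made uniform because a phase slip has bounded $\ell^1$ length in the bond variables, while thermal fluctuations are small in $\ell^\infty$.

## 2. The wells

### 2.1 Conventions

In Sections 2–4 we assume $5\le n\le e^{\kappa\beta}$. For later use, Sections 2 and 3 allow a twist $k_0\in\mathbb R$. The state space is $\Omega=\{x\in\mathbb T^n:\sum x_j\equiv2\pi k_0\}$, the labels $k$ lie in $k_0+\mathbb Z$, and $\partial_{\theta_j}=\partial_{x_{j-1}}-\partial_{x_j}$. The ring is the case $k_0=0$.

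On $\Omega$ and on $E=\{\xi\in\mathbb R^n:\sum\xi_j=0\}$ we use Lebesgue measure in any $n-1$ coordinates. We add a constant to $H$ so that $\mu=e^{-\beta H}dx$. If $\Delta$ is the discrete Laplacian on $\mathbb Z/n\mathbb Z$ and $\nabla_E$ is the Euclidean gradient along $E$, then
$$|\nabla f|^2=\langle\nabla_Ef,-\Delta\nabla_Ef\rangle\ge cn^{-2}|\nabla_Ef|^2. \tag{1}$$

The function $\bar h(a)=2\cos a-(\pi-2a)\sin a$ is positive and decreasing on $[0,\frac\pi2)$. Put $\alpha_0=\frac\pi2-2\pi\eta$ and $h_*=\bar h(\alpha_0)\in(0,2)$.

**Lemma 1.** There are $\alpha\in(\alpha_0,\frac\pi2)$, $c>0$ and finitely many $d\in\mathbb R^3$, with $\sum d_j=0$ and $\|d\|_1\le h_*/4$, such that the following holds. Every $y\in\mathbb T^3$ with $\max|y_j|\ge\alpha$ satisfies $\sum V(y_j+d_j)\le\sum V(y_j)-c$ for one of these $d$.

*Proof.* By compactness, it suffices to show that no $y$ with $\max|y_j|\ge\frac\pi2$ is a local minimum of $\sum V(y_j)$ at fixed $\sum y_j$. Say $\cos y_1\le0$. At a critical point all the $\sin y_j$ agree, so all the $|\cos y_j|$ equal some $m$.

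Move in the direction $(2,-1,-1)$. If $m>0$, the second derivative is at most $-4m+2m<0$. If $m=0$, the energy changes by $\pm(\sin2t-2\sin t)$, which takes both signs near $t=0$. ∎

Let $\alpha'=(\alpha+\frac\pi2)/2$. We choose small constants in the order $\delta_0$, $\delta$, $\kappa$, and then take $\beta$ large. Put $\delta_1=\delta^{1/3}$ and $\delta_2=\delta^{3/2}$, so that
$$\delta^2\ll\delta_2\ll\delta\ll\delta_1^2,\qquad \delta_1\ll\delta_0.$$
Constants $c,C>0$ never depend on $n,k,k_0,\beta$ or $\kappa$. Where a power of $\delta$ is displayed, the constant multiplying it does not depend on $\delta$. Since $\kappa$ is chosen last, a factor $e^{-c\beta}$ absorbs any factor $(n\beta)^Ce^{\kappa\beta}$, at the price of decreasing $c$.

We use three standard consequences of the Brascamp–Lieb, Bakry–Émery and Talagrand inequalities [BGL]. Let $\nu\propto e^{-\beta\Phi}$ on a convex Euclidean domain, with $\operatorname{Hess}\Phi\ge c$.

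* **(L1)** $\operatorname{Var}_\nu f\le C\beta^{-1}\nu(|\nabla_Ef|^2)$.
* **(L2)** $\nu(|f-\nu f|>t)\le2e^{-c\beta t^2}$ for $1$-Lipschitz $f$.
* **(L3)** If the domain is $E$ and $\nu'\propto e^{-\beta\Phi'}$, the means of $\nu$ and $\nu'$ differ in norm by at most $C\|\nabla_E(\Phi-\Phi')\|_{L^2(\nu')}$.

### 2.2 A dimension-free Laplace method

Let $U_a(y)=V(a+y)-V(a)-y\sin a$. Take a smooth even $\chi_0$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Set
$$\bar U_a(y)=\tfrac12y^2\cos a+\chi_0(y/\delta_0)\big(U_a(y)-\tfrac12y^2\cos a\big).$$
Then $|\bar U_a''(y)-\cos a|\le C\min(|y|,\delta_0)$ with an absolute constant $C$. For $|a|\le\alpha$ let $Z(a)=\int_Ee^{-\beta\sum\bar U_a(\xi_j)}d\xi$.

The Gaussian approximation of $Z(a)$ is not uniform in $n$, so we approximate only ratios.

**Lemma 2.** Let $|b|\le\alpha$, $\Phi_0=\sum\bar U_b(\xi_j)$ and $\Phi_1=\Phi_0+\frac12\langle\xi,M\xi\rangle+\sum R_j(\xi_j)$, with $M$ symmetric and $R_j$ smooth. Assume $\operatorname{Hess}\Phi_1\ge c$ on $E$ and
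$$\sum_{i,j}|M_{ij}|\le C,\qquad R_j(0)=0,\qquad |R_j'(y)|\le\epsilon_jy^2,\qquad \sum\epsilon_j\le C.$$
Let $P$ be the orthogonal projection onto $E$. Then
$$\int_Ee^{-\beta\Phi_1}=Z(b)\,{\det}_E(1+PM/\cos b)^{-1/2}\,\big(1+O(\beta^{-1/2})\big).$$
Under the probability measure proportional to $e^{-\beta\Phi_1}$, each event $\{|\xi_j|>y\}$ has probability at most $Ce^{-c\beta y^2}$.

*Proof.* Let $\Phi_t=(1-t)\Phi_0+t\Phi_1$ and $\nu_t\propto e^{-\beta\Phi_t}$. The measure $\nu_0$ is exchangeable, hence centred. We have
$$|\nabla_E(\Phi_1-\Phi_0)|\le\sum|M_{ij}||\xi_j|+\sum\epsilon_j\xi_j^2.$$
By (L2) for $\nu_0$ and (L3), the mean of $\nu_t$ has norm $O(\beta^{-1/2})$. Now (L2) gives the tail bound for every $\nu_t$.

The Hessian of $\Phi_t$ at $0$ is $Q_t=\cos b+tPM\ge c$ on $E$. Let $\mathbf e_j$ be a coordinate vector and $e=Q_t^{-1}P\mathbf e_j$. Then $|e|\le C$ and $e\cos b=P\mathbf e_j-tPMe$, so $\|e\|_1\le C$. Integration by parts gives
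$$e_i=\beta\,\nu_t\big(\xi_i\langle e,\nabla_E\Phi_t\rangle\big)=\beta\,\nu_t(\xi_i\xi_j)+O\Big(\beta\sum_l|e_l|\,\nu_t(|\xi_i|\xi_l^2)\Big).$$
The error term is $O(\beta^{-1/2})$. Therefore
$$\frac d{dt}\log\int e^{-\beta\Phi_t}=-\beta\,\nu_t(\Phi_1-\Phi_0)=-\frac12\frac d{dt}\log{\det}_EQ_t+O(\beta^{-1/2}).$$
Integrate over $t\in[0,1]$. ∎

In particular, for $|a|,|b|\le\alpha$ with $|a-b|\le C/n$,
$$Z(a)/Z(b)=(\cos b/\cos a)^{(n-1)/2}\big(1+O(\beta^{-1/2})\big)\asymp1. \tag{2}$$

### 2.3 Weights and localisation

Let $\mathcal K=\{k\in k_0+\mathbb Z:|a_k|\le\alpha\}$. For $k\in\mathcal K$, the *well* is $D_k=\{x\in\mathcal C_k:\|x\|_\infty\le\alpha'\}$, and we write $g_k=\mu(g\mid D_k)$. For real $k$ with $|a_k|\le\alpha$, put
$$F(k)=\beta H(a_k\mathbf 1)-\log Z(a_k),\qquad p_k=e^{-F(k)}.$$
We say that $g$ *vanishes substantially in $D_k$* if it vanishes on a subset of $D_k$ of measure at least $\frac12e^{-\kappa\beta}p_k$.

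**Lemma 3.**

(a) $F$ is even, and $F''(k)=\frac{4\pi^2\beta}{n}\big(\cos a_k+O(1/\beta)\big)$.

(b) Both $\mu(D_k)$ and $\mu(\mathcal N_k(\delta))$ equal $p_k(1+O(e^{-c\beta}))$.

(c) For $g\in H^1(\Omega)$,
$$\mu\Big(g^2;\Omega\setminus\bigcup_k D_k\Big)+\sum_k\mu\big((g-g_k)^2;D_k\big)\le e^{-c\beta}\mu(g^2)+e^{\beta h_*/2}\mathcal E(g).$$

(d) If $g$ vanishes substantially in $D_k$, then $p_kg_k^2\le Cn^2e^{\kappa\beta}\mathcal E(g)$.

*Proof.* (a) $Z$ is even because $\bar U_{-a}(y)=\bar U_a(-y)$. Since $\partial_a^2\bar U_a=-\bar U_a$, we have
$$(\log Z)''=\beta\,\nu\Big(\sum\bar U_a\Big)+\beta^2\operatorname{Var}_\nu\Big(\sum\partial_a\bar U_a\Big),$$
where $\nu$ is the normalised integrand of $Z(a)$. Both terms are $O(n)$, by (L1) and $\nu(\xi_j^2)\le C/\beta$.

(b) For $\xi\in E$ we have $H(a_k\mathbf 1+\xi)=H(a_k\mathbf 1)+\sum U_{a_k}(\xi_j)$. So the integrands of $\mu(D_k)$ and $p_k$ agree on $\|\xi\|_\infty\le\delta$. By exchangeability and (L2), this set carries all but a fraction $e^{-c\beta}$ of each integral.

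(c), (d) By (L1) and (1),
$$\mu((g-g_k)^2;D_k)\le Cn^2\mathcal E(g). \tag{3}$$
This proves (d) and bounds the sum in (c).

Outside the wells, some bond has $|x_i|>\alpha$. Apply Lemma 1 to $(x_i,x_{i+1},x_{i+2})$ and use
$$g(x)^2\le2g(x+d)^2+C\int_0^1|\nabla g|^2(x+td)\,dt.$$
Here $H(x+d)\le H(x)-c$ and $H(x+td)\le H(x)+h_*/4$. Multiply by $e^{-\beta H(x)}$, integrate over the points using this pair $(i,d)$, translate, and sum over $(i,d)$. ∎

## 3. The saddles

### 3.1 Local structure

Fix $k$ with $k,k+1\in\mathcal K$. Write $a=a_{k+1}$, $b=b_k\in(a_k,a_{k+1})$, $m=\cos b$ and $z=(\pi-b,b,\dots,b)$. All constructions at $z$ apply to its cyclic shifts.

We have $n(a-b)=\pi-2b$ and $(n-2)(a-b)=\pi-2a$. For $k\ge-\frac12$, that is $b\ge0$, the mean value theorem for $\cos b-\cos a$ and differentiation give
$$\bar h(a)\le h_k\le\bar h(b),\qquad \partial_kh_k=2\pi(\sin b-\sin a)<0. \tag{4}$$

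Put $w_j=(\rho^j+\rho^{n-j})/(1+\rho^n)$ for $0\le j<n$. Put $v_0=1$ and $v_j=-w_j$ for $j\ne0$. The equation for $\rho$ says that $\sum_{j\ne0}w_j=1$. Hence $v\in E$, and $w_j\le w_1=w_{n-1}\le\frac12$ for $j\neq0$. Also $-\Delta w=\lambda v$: this is a direct computation for $j\neq0$, and both sides sum to zero.

Let $\ell(\xi)=\langle w,\xi\rangle$ and $\sigma=\ell(v)\in[\frac12,1]$. In the variables $\theta$, the direction $v$ is $u_j=(w_{j-1}-w_j)/\lambda$, and $|u|^2=\sigma/\lambda$. Thus
$$|\nabla\ell|^2=\lambda\sigma,\qquad(\partial_vf)^2\le\frac\sigma\lambda|\nabla f|^2. \tag{5}$$

Write $\xi\in E$ as $\xi=\zeta+sv$ with $\ell(\zeta)=0$, and normalise $d\zeta$ by $d\xi=d\zeta\,ds$. The Hessian form of $H$ at $z$ is $m\mathcal Q$, where
$$\mathcal Q(\xi)=-\xi_0^2+\sum_{j\ne0}\xi_j^2=\mathcal Q(\zeta)-\sigma s^2 .$$
By Cauchy–Schwarz, $\zeta_0^2\le\frac12\sum_{j\ne0}\zeta_j^2$, so $\mathcal Q(\zeta)\ge|\zeta|^2/3$. Taylor's formula gives
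$$\partial_sH(z+\zeta+sv)=-m\sigma s+O(\mathsf N(\zeta)+s^2),\qquad\mathsf N(\zeta)=\sum w_j\zeta_j^2. \tag{6}$$

Reverse the unstable direction by setting
$$\Phi(\xi)=\sum\bar U_{z_j}(\xi_j)+\frac m\sigma\ell(\xi)^2,\qquad \mathcal I=e^{-\beta H(z)}\int_Ee^{-\beta\Phi},\qquad\Gamma_k=\frac{n\lambda m}{2\pi}\,\mathcal I .$$
For small $\delta_0$, $\Phi$ is uniformly convex on $E$ and Lemma 2 applies to it. Its Hessian form at $0$ is $m(\mathcal Q(\zeta)+\sigma s^2)$. The determinant of $\mathcal Q(\zeta)+\sigma s^2$ is $-\det_E\mathcal Q=2|P\mathbf e_0|^2-1=1-2/n$. With (2) we obtain
$$\frac{p_{k+1}}{\Gamma_k}=T_k\big(1+O(\beta^{-1/2})\big),\qquad T_k\asymp\frac{e^{\beta h_k}}n,\qquad\Gamma_k\asymp nZ(b)e^{-\beta H(z)}. \tag{7}$$

Define
$$X=\{\xi\in E:\|\xi\|_\infty\le3\delta\},\qquad Y=\{\zeta\in E:\ell(\zeta)=0,\ \|\zeta\|_\infty\le2\delta\},$$
and the *tube* $\mathcal T=\{z+\zeta+sv:\zeta\in Y,\ |s|\le2\delta_1\}$. Tubes of different saddles are disjoint. Indeed, a point of a tube has exactly one bond in $(\frac\pi2,\frac{3\pi}2)$ and all others in $(-\frac\pi2,\frac\pi2)$, and these representatives sum to $2\pi(k+1)$.

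### 3.2 Lower bounds on the Dirichlet form

Let $f_\pm(\zeta)=\delta^{-1}\int_0^\delta f(z+\zeta+(t\pm\delta_1)v)\,dt$.

**Lemma 4.** We have $\mu(z+X)\le e^{-c\beta}p_k$. For all $f\in H^1$,
$$\int_Y\big[(f_+-f_k)^2+(f_--f_{k+1})^2\big]e^{-\beta H(z+\zeta)}d\zeta\le e^{-c\beta\delta_1^2}\,\mathcal E(f).$$

*Proof.* Let $d=(1,-\frac1{n-1},\dots,-\frac1{n-1})$. We join $z\pm\delta_1v$ to a twisted state in two steps.

First go straight to $z\pm\delta_1d$. On the segment from $v$ to $d$ we have $\mathcal Q\le-\frac12$, and the $\ell^1$ norm is $2$. So $H\le H(z)-c\delta_1^2$ during this step.

Then move away from $z$ along the line $z+\mathbb Rd$. On this line $dH/dx_0=\sin x_0-\sin x_1$. This is positive for $a_{k+1}<x_0<\pi-b$ and negative for $\pi-b<x_0<2\pi+a_k$. So $H$ decreases until we reach $a_k\mathbf 1$ (sign $+$) or $a_{k+1}\mathbf 1$ (sign $-$).

The resulting path $(y_t)_{t\in[0,1]}$ has bounded $\ell^1$ length. Since $|V''|\le1$, for $\xi\in X$ we have
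$$H(y_t+\xi)-H(z+\xi)\le H(y_t)-H(z)+\|y_t-z\|_1\|\xi\|_\infty\le-c\delta_1^2 . \tag{8}$$
Take the sign $+$; the other is identical. Since $a_k\mathbf 1+X\subset D_k$, (8) at $t=1$ proves the first claim. Next,
$$(f(y_0+\xi)-f_k)^2\le2(f(y_1+\xi)-f_k)^2+C\int_0^1|\nabla_Ef|^2(y_t+\xi)\,dt.$$
By (8), (1) and (3),
$$\int_X(f(z+\delta_1v+\xi)-f_k)^2e^{-\beta H(z+\xi)}d\xi\le C\beta n^2e^{-c\beta\delta_1^2}\mathcal E(f).$$
Restrict to $\xi=\zeta+tv$ with $0\le t\le\delta$. There $|H(z+\xi)-H(z+\zeta)|\le2\delta\ll\delta_1^2$, and Jensen's inequality finishes the proof. ∎

**Proposition 5.** For all $f\in H^1$,
$$\sum_{k,\,k+1\in\mathcal K}\Gamma_k(f_{k+1}-f_k)^2\le(1+C\beta^{-1/2})\,\mathcal E(f).$$

*Proof.* For $\zeta\in Y$ let
$$J(\zeta)=\int_{|s|\le2\delta_1}e^{\beta H(z+\zeta+sv)}ds,\qquad\tilde J(\zeta)=\int_{|s|\le2\delta_1}e^{-\beta H(z+\zeta+sv)-\beta m\sigma s^2}ds .$$
Suppose $\sqrt\beta\,\mathsf N\le1$. By (6), both $Je^{-\beta H(z+\zeta)}$ and $\tilde Je^{\beta H(z+\zeta)}$ are at most
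$$\int_{|s|\le2\delta_1}e^{-\beta m\sigma s^2/2+C\beta(\mathsf N|s|+|s|^3)}ds\le\sqrt{\frac{2\pi}{\beta m\sigma}}\,\big(1+C\beta^{-1/2}+C\sqrt\beta\,\mathsf N\big).$$
Hence
$$\frac1J\ge\frac{\beta m\sigma}{2\pi}\big(1-C\beta^{-1/2}-C\sqrt\beta\,\mathsf N\big)\tilde J .$$
With $C\ge1$, this also holds trivially when $\sqrt\beta\,\mathsf N>1$.

The integral $\int_Y\tilde J$ is the contribution of the tube to $\mathcal I$. The tail bound of Lemma 2 gives $\int_Y\tilde J\ge(1-e^{-c\beta})\mathcal I$ and $\int_Y\mathsf N\tilde J\le C\mathcal I/\beta$. Thus
$$\int_Y\frac{d\zeta}J\ge(1-C\beta^{-1/2})\frac{\beta m\sigma}{2\pi}\,\mathcal I .$$

Cauchy–Schwarz on each line gives $\int_Y(f_+-f_-)^2J^{-1}d\zeta\le\mu((\partial_vf)^2;\mathcal T)$. Since $|\partial_sH|\le2$, we also have $1/J\le C\beta e^{-\beta H(z+\zeta)}$. The triangle inequality in $L^2(d\zeta/J)$ and Lemma 4 now yield
$$\frac{\beta m\sigma}{2\pi}\,\mathcal I\,(f_{k+1}-f_k)^2\le(1+C\beta^{-1/2})\,\mu\big((\partial_vf)^2;\mathcal T\big)+e^{-c\beta}\mathcal E(f). \tag{9}$$
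Apply (5) and sum over the at most $n^2$ disjoint tubes. ∎

Let $\Sigma_k$ be the union of the cyclic shifts of the slab $\{z+\zeta+sv:\zeta\in Y,\ \delta_2/2\le\sigma s\le\delta_2\}$.

**Lemma 6.** If $g\in H^1$ vanishes substantially in $D_k$, then $\mu(g^2;\Sigma_k)\le C\beta^{-1}\mathcal E(g)$.

*Proof.* Fix $\zeta\in Y$, and let $s_0=\delta_2/(2\sigma)$ and $\omega(s)=e^{-\beta H(z+\zeta+sv)}$. By (6) and $\delta^2\ll\delta_2$, we have $\omega'\ge c\beta\delta_2\,\omega$ on $[s_0,2\delta_1]$.

Let $s_1$ lie in this interval and let $\varphi(s_1)=0$. Integration by parts on $[s_0,s_1]$ gives $\int\varphi^2\omega'\le-2\int\varphi\varphi'\omega$. Hence
$$\int_{s_0}^{s_1}\varphi^2\omega\le C\beta^{-2}\int_{s_0}^{s_1}\varphi'^2\omega .$$
Apply this to $\varphi(s)=g(z+\zeta+sv)-g(z+\zeta+s_1v)$. Average over $s_1\in[\delta_1,\delta_1+\delta]$, integrate over $\zeta$, and sum over the shifts. This gives $\mu((g-g_+)^2;\Sigma_k)\le C\beta^{-1}\mathcal E(g)$.

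On the slab $\omega\le e^{4\beta\delta_2}e^{-\beta H(z+\zeta)}$, so Lemma 4 gives $\mu((g_+-g_k)^2;\Sigma_k)\le e^{-c\beta}\mathcal E(g)$. Finally, $g_k^2\,\mu(\Sigma_k)\le e^{-c\beta}\mathcal E(g)$ by Lemmas 4 and 3(d). ∎

### 3.3 Global test functions

**Lemma 7.** Let $G:\mathbb R\to[0,1]$ be Lipschitz with $|G'|\le\beta$. Suppose $G=1$ on $(-\infty,-\delta_2]$ and $G=0$ on $[\delta_2,\infty)$. There is a Lipschitz function $f:\Omega\to[0,1]$ with the following properties.

(i) $f=0$ near $\mathcal C_j$ for $j\le k$, and $f=1$ near $\mathcal C_j$ for $j>k$.

(ii) There is a set $\mathcal X$ with $\mu(|\nabla f|^2;\mathcal X)\le e^{-c\beta}\Gamma_k$ such that, up to a cyclic shift, every point of $\{0<f<1\}\setminus\mathcal X$ lies in $\mathcal T$ and has a neighbourhood on which $f(x)=G(\ell(x-z))$.

*Proof.* **Construction.** Let $\psi$ be $2\pi$-periodic and $1$-Lipschitz, with $\psi(y)=y$ for $|y|\le\delta$ and $\psi(y)=0$ for $2\delta\le|y|\le\pi$. Extend $G|_{[-\pi,\pi]}$ to a function $\hat G$ with $\hat G(y+2\pi)=\hat G(y)-1$. For $x\in\mathbb R^n$ put
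$$\ell_i=x_i-\pi+b+\sum_{j\ne i}w_{j-i}\psi(x_j-b),\qquad\tilde W=\sum_i\Big(\frac{x_i}{2\pi}+\hat G(\ell_i)-1\Big). \tag{10}$$
The function $\tilde W$ is periodic in each $x_i$, and it equals $j$ near $\mathcal C_j$. So $f=\min(1,(\tilde W-k)_+)$ satisfies (i), and $|\nabla f|\le(n\beta)^C$.

**The set $\{0<f<1\}$.** Let $0<f(x)<1$. Choose representatives such that all $\ell_j\in[-2\pi+\delta_2,\delta_2)$. Let $k'=\sum x_j/2\pi$ and $\mathcal J=\{j:|\ell_j|<\delta_2\}$. Then $k'-|\mathcal J|\le\tilde W\le k'$, so the integer $k'-k-1$ lies in $[0,|\mathcal J|-1]$.

Subtract $2\pi$ from $k'-k-1$ of the coordinates in $\mathcal J$. At least one index of $\mathcal J$ is untouched, and after a cyclic shift we may assume it is $0$. Then $x=z+\xi$ with $\xi\in E$, $|\ell_0|<\delta_2$, and
$$\xi_j\in I:=[-\pi-2b-2\delta,\ \pi-2b+2\delta]\qquad(j\ne0).$$
If $|\xi_j|<\delta$ for all $j\neq0$, then $x\in\mathcal T$ and $f=G(\ell(\cdot-z))$ near $x$. Let $\mathcal X$ consist of the remaining points. It suffices to prove $\mu(\mathcal X)\le e^{-c\beta}\Gamma_k$.

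**Energy on $\mathcal X$.** The sign of $U_b'(y)=\sin(b+y)-\sin b$ shows that $U_b(y)\ge cy^2$ on $I$. From $|\ell_0|<\delta_2$ and Jensen's inequality,
$$|\xi_0|\le2\delta,\qquad \xi_0^2\le5\delta_2^2+\tfrac54\sum_{j\neq0}w_j\psi(\xi_j)^2 .$$
Also $U_{\pi-b}(y)=-U_b(-y)$, and $U_b(y)=\frac m2y^2(1+O(\delta))$ for $|y|\le2\delta$. Therefore
$$H(x)-H(z)\ge\sum_{j\ne0}\big(1-\tfrac32w_j\big)U_b(\xi_j)-C\delta^3,\qquad 1-\tfrac32w_j\ge\tfrac14. \tag{11}$$

**Measure of $\mathcal X$.** Choose $\vartheta$ so that the probability density $e^{-\beta\bar U_b(y)+\vartheta y}/z_*$ has mean zero. Under this density, $\vartheta=\beta\,\mathbb E[\bar U_b'(y)-my]$, which is $O(1)$ by (L1). Hence $z_*\asymp\beta^{-1/2}$.

The ratio $Z(b)/z_*^n$ is the density at $0$ of a sum of $n$ independent copies. A log-concave density, evaluated at its mean, is at least $c$ divided by its standard deviation [Fr]. So $Z(b)\ge cz_*^n/\sqrt n$. Moreover,
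$$\int_Ie^{-\beta(1-\frac32w_j)U_b+\vartheta y}\le\int_Ie^{-\beta U_b+\vartheta y}+\tfrac32w_j\int_I\beta U_b\,e^{-\beta U_b/4+\vartheta y}\le z_*(1+e^{-c\beta}+Cw_j).$$

On $\mathcal X$, some $l\ne0$ has $|\xi_l|\ge\delta$. For each such $l$, insert $e^{\vartheta\sum\xi_j}=1$, use (11), and integrate over the coordinates $(\xi_j)_{j\ne l}$. Summing over $l$ and over the shifts gives
$$\mu(\mathcal X)\le Cn^2e^{-c\beta\delta^2+C\beta\delta^3}z_*^{n-2}e^{-\beta H(z)}.$$
By (7), this is at most $e^{-c\beta}\Gamma_k$. ∎

## 4. Proof of Theorem A

Now $k_0=0$. Put
$$A=\mathcal N_{q+1}(\delta),\qquad\Psi(x)=\mathbb E_x\tau_B,\qquad\phi(x)=\mathbb P_x(\tau_A<\tau_B),$$
$$D^\pm=\bigcup_{\pm k>q}D_k,\qquad S=\Omega\setminus(D^+\cup D^-),\qquad\Pi=\sum_{k\in\mathcal K,\,k>q}p_k .$$
By (4) and (7), $T_q\ge ce^{\beta h_*}/n$, and $T_j\le CT_q$ whenever $j\ge q$ and $j+1\in\mathcal K$.

We use two facts from potential theory [BEGK; BdH, Chapter 7]. First, $\phi$ minimises $\mathcal E$ among functions equal to $1$ on $A$ and $0$ on $B$. Second, there is a probability measure $\nu$ on $\partial A$ such that, for bounded $g$,
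$$\mathbb E_\nu\int_0^{\tau_B}g(x_t)\,dt=\frac{\mu(g\phi)}{\mathcal E(\phi)}. \tag{12}$$

### Step 1. Bounds for all starting points

Let $g\in H^1$ vanish on $B$. It vanishes substantially in $D_k$ for $|k|\le q$, so Lemma 3(d) applies to these wells. The sequence $p_k$ decreases for $k\ge0$. So for $k>q$,
$$\sqrt{p_k}\,|g_k|\le\sqrt{p_q}\,|g_q|+\sum_{q\le j<k}\sqrt{p_{j+1}}\,|g_{j+1}-g_j|.$$
Since $p_{j+1}\le CT_q\Gamma_j$, Proposition 5 gives $p_kg_k^2\le CnT_q\mathcal E(g)$. The case $k<-q$ is symmetric. Applying Lemma 3(c) twice, we obtain
$$\mu(g^2)\le Cn^2T_q\,\mathcal E(g),\qquad\mu(g^2;S)\le e^{-c\beta}T_q\,\mathcal E(g). \tag{13}$$

Let $\mathcal G$ be the Green operator of the process killed on $B$. By (13), its norm on $L^2(\mu)$ is at most $e^{C\beta n}$. Suppose that $\mu(g^2;S')\le M\mathcal E(g)$ for all $g$ vanishing on $B$, where $M\ge1$. Then $\|1_{S'}\mathcal G1_{S'}\|\le M$.

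From any starting point, the law of $x_1$ has density at most $e^{C\beta n}$ with respect to $\mu$. Indeed, the Girsanov density relative to the driftless process is at most
$$\exp\Big(\tfrac\beta2\operatorname{osc}H+\tfrac12\sup\sum_j\partial_{\theta_j}^2H\Big)\le e^{\beta n+n},$$
the driftless kernel is at most $(C\sqrt\beta)^n$, and $\mu$ is at least $e^{-2\beta n}$ times the uniform law.

Let $\mathcal O$ be the time spent in $S'$ before $\tau_B$. Kac's moment formula [FP] states that $\mathbb E_x\mathcal O^j=j!\,(\mathcal G1_{S'})^j1(x)$. Started from the law of $x_1$, the $j$-th moment is therefore at most $e^{C\beta n}j!\,M^{j-1}$. Taking $j=\lceil\beta n\rceil$ and using Jensen's inequality gives $\sup_x\mathbb E_x\mathcal O\le C\beta nM$. Thus (13) implies
$$\sup\Psi\le C\beta n^3T_q,\qquad\sup_x\mathbb E_x\int_0^{\tau_B}1_S(x_t)\,dt\le e^{-c\beta}T_q. \tag{14}$$

### Step 2. The capacity

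Apply Lemma 7 with $k=q$ and with $-G'(y)$ proportional to $e^{-\beta my^2/(2\sigma)}$ on $[-\delta_2,\delta_2]$. By (5),
$$\mathcal E(\phi)\le\mathcal E(f)\le(1+e^{-c\beta})\,n\,\frac{\lambda\sigma}\beta\,\frac{\beta m}{2\pi\sigma}\,\mathcal I+e^{-c\beta}\Gamma_q=\Gamma_q\big(1+O(e^{-c\beta})\big).$$
Lemma 3(b) gives $\phi_{q+1}\ge1-e^{-c\beta}$. Lemma 3(d) gives $\phi_q^2\le Cn^2e^{\kappa\beta}\Gamma_q/p_q\le e^{-c\beta}$. With Proposition 5,
$$\mathcal E(\phi)=\Gamma_q\big(1+O(\beta^{-1/2})\big). \tag{15}$$

### Step 3. The mass of $\phi$

Exponentially many wells may contribute to $\Pi$. We therefore need $\phi$ in the wells with exponentially small error, and we obtain this by an Agmon-type estimate.

**Claim.** Let $k\in\{q,q+1\}$ with $k+1\in\mathcal K$. Let $0\le g\le1$ satisfy $\mathcal E(g)\le2\Gamma_q$ and $Lg=0$ outside $\bigcup_{j\le k}\mathcal C_j$. Suppose $g$ vanishes substantially in $D_k$. Then
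$$\mu\Big(g^2;\bigcup_{j>k}D_j\Big)\le e^{-c\beta}p_{q+1}.$$

*Proof.* Let $\epsilon_0>0$ be a small constant and $\epsilon_1=e^{-\epsilon_0\beta\delta_2/2}$. Let $f$ be given by Lemma 7 for the profile that equals $1$ for $y\le\delta_2/2$ and
$$G(y)=\frac{e^{-\epsilon_0\beta(y-\delta_2/2)}-\epsilon_1}{1-\epsilon_1}\qquad\text{for }\delta_2/2\le y\le\delta_2 .$$
Then $|G'|\le\epsilon_0\beta(G+2\epsilon_1)$. Since $Lg=0$ on the support of $f$, we have $\mathcal E(g,f^2g)=0$. Therefore
$$\mathcal E(fg)=\beta^{-1}\mu(g^2|\nabla f|^2)\le C\epsilon_0^2\beta\,\mu\big((fg)^2+\epsilon_1^2g^2;\Sigma_k\big)+e^{-c\beta}\Gamma_k .$$
Lemma 6 applies to both $fg$ and $g$, and gives
$$\mathcal E(fg)\le C\epsilon_0^2\big(\mathcal E(fg)+\epsilon_1^2\mathcal E(g)\big)+e^{-c\beta}\Gamma_k .$$
Fix $\epsilon_0$ so that $C\epsilon_0^2\le\frac12$. This choice does not depend on $\kappa$. The saddle energy $n-(n-2)\cos b_k$ increases with $k\geq0$, so (2) and (7) give $\Gamma_k\le C\Gamma_q$. Hence $\mathcal E(fg)\le e^{-c\beta}\Gamma_q$.

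The function $fg$ vanishes on $B$ and equals $g$ on $D_j$ for $j>k$. The claim follows from (13) and (7). ∎

If $q+2\in\mathcal K$, apply the claim to $g=1-\phi$ with $k=q+1$. In all cases, apply it to $g(x)=\phi(-x)$ with $k=q$. With Cauchy–Schwarz and $\phi_{q+1}\ge1-e^{-c\beta}$, we get
$$\mu(\phi;D^+\cup D^-)=\Pi\,(1+O(e^{-c\beta})).$$
Combining this with (12), (14), (15) and (7),
$$\nu(\Psi)=T_q\,\frac{\Pi}{p_{q+1}}\big(1+O(\beta^{-1/2})\big). \tag{16}$$

Let $y_j=\beta n(\cos a_{q+1}-\cos a_{q+1+j})$. Lemma 3(a) gives $F'(k)=2\pi\beta\sin a_k\,(1+O(1/\beta))$. Hence
$$p_{q+1+j}/p_{q+1}=e^{-y_j(1+O(1/\beta))}=e^{-y_j}+O(\beta^{-1}e^{-y_j/4}).$$
The sequence $y_j$ is convex and increasing with $y_0=0$. So $y_{4j}\ge4y_j$, and $\sum e^{-y_j/4}\le4\sum e^{-y_j}$. The terms of $\Theta_q$ with $a_k>\alpha$ add up to at most $e^{-c\beta}$. Therefore
$$\Pi/p_{q+1}=\Theta_q(1+O(1/\beta)). \tag{17}$$

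### Step 4. Pointwise starting points

It remains to prove $\operatorname{osc}_A\Psi\le e^{-c\beta}T_q$. Let $a=a_{q+1}$, and consider on $\mathbb R^n$ the equation
$$d\xi_j=\Delta\big(\bar U_a'(\xi)\big)_j\,dt+\sqrt{2/\beta}\,(d\mathsf B^{j+1}-d\mathsf B^j).$$
It conserves $\sum\xi_j$ and is reversible for $e^{-\beta\sum\bar U_a}$ on each hyperplane. It agrees with the equation for $x_t-a\mathbf 1$ while $\|\xi\|_\infty\le\delta_0$.

The difference $y$ of two solutions with the same noise solves $\dot y=\Delta(\mathsf a\,y)$, with coefficients $c\le\mathsf a_j(t)\le2$. This linear system is cooperative, so the coordinatewise order of solutions is preserved. For $y\in E$,
$$\tfrac d{dt}\langle y,(-\Delta)^{-1}y\rangle=-2\sum\mathsf a_jy_j^2\le-cn^{-2}\langle y,(-\Delta)^{-1}y\rangle .$$
Here $\langle y,(-\Delta)^{-1}y\rangle$ is the squared $\theta$-distance modulo rotation.

Run two stationary solutions $\xi^\pm$ on the hyperplanes $\sum\xi_j=\pm2n\delta$, and let $t_0=\beta n^2$. With probability $1-e^{-c\beta}$, all their coordinates stay within $\delta$ of $\pm2\delta$ up to time $t_0+1$. To see this, apply (L2) at the points of a time grid of small constant mesh. Between grid points, use the bounded drift and the Gaussian tails of the Brownian increments.

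On this event, every solution started in $A-a\mathbf 1$ stays between $\xi^-$ and $\xi^+$. It therefore coincides with the true process and avoids $B$. At time $t_0$, any two such solutions are at $\theta$-distance at most $e^{-c\beta}$.

The time-one laws of the true process from two points $\theta,\theta'$ differ in total variation by at most $C\sqrt\beta\,|\theta-\theta'|$. This follows from Girsanov's theorem and Pinsker's inequality applied to $\theta_t+(1-t)(\theta'-\theta)$, because $\nabla H$ is $4$-Lipschitz. So the laws of $x_{t_0+1}$ from any two points of $A$ differ by at most $e^{-c\beta}$. By the Markov property and (14),
$$\operatorname{osc}_A\Psi\le t_0+1+e^{-c\beta}\sup\Psi\le e^{-c'\beta}T_q .$$
Taking $\kappa\le\delta$, this and (16), (17) prove Theorem A. ∎

**Proof of the Corollary.** Choose $\eta$ by $\frac14-\eta=\frac{q+1}{4q+5}$. For a small radius, the balls lie in the sets $\mathcal C_k$ for all $n$. Theorem A with $B_k=\mathcal C_k$ then gives $1+R_n\ge\Theta_q(1-o(1))$. This proves the "only if" statement and the divergence.

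Now let $n\le c\beta$ with $c$ small. Perturb the twisted state $k$ by fixing $\theta_0$ and moving every other $\theta_j$ by at most $\beta^{-1/2}$. These configurations lie in the ball and in $\mathcal N_k(\eta)$. They have volume $(2/\sqrt\beta)^{n-1}$ and satisfy $\beta(H-H(a_k\mathbf 1))\le2n$.

Uniform convexity gives $\mu(\mathcal N_k(\eta))\le(C/\sqrt\beta)^{n-1}e^{-\beta H(a_k\mathbf 1)}$. So the ball has conditional measure at least $e^{-Cn}\ge e^{-\kappa\beta}$. Theorem A applies to the balls and gives $1+R_n=\Theta_q(1+O(\beta^{-1/2}))$. ∎

## 5. Arbitrarily long rings

From now on $n\ge C_0\beta$, with no upper bound on $n$.

### 5.1 Local independence

Let $\mathbf P$, with expectation $\mathbf E$, be the law of independent bonds with density proportional to $e^{\beta\cos y}$ on $(-\pi,\pi]$. As in [CS], we view $\mu$ as $\mathbf P$ conditioned on $\sum x_j\equiv0$. Let $\varpi_j$ be the density of a sum of $j$ bonds relative to the uniform law on $\mathbb T$.

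The Fourier coefficients of one bond are the Bessel ratios $I_l(\beta)/I_0(\beta)$. They are log-concave in $l$, since $e^{-\beta}I_l(\beta)$ is the law of a difference of two independent Poisson variables. So they are at most $(\mathbf E\cos x_0)^{|l|}\le e^{-c|l|/\beta}$, and
$$\|\varpi_j-1\|_\infty\le Ce^{-cj/\beta}\qquad(j\ge\beta). \tag{18}$$
Under $\mu$, any $j\le n/2$ bonds therefore have density $\varpi_{n-j}(-\sum x)/\varpi_n(0)=1+O(e^{-cn/\beta})$ relative to $\mathbf P$.

### 5.2 A smooth winding number

**Lemma 8.** There is an odd Lipschitz function $\tilde W$ with
$$\mathcal E(\tilde W)\le nr\big(1+C/\beta+Ce^{-cn/\beta}\big),\qquad\mu\big((\tilde W-W)^2\big)\le Cne^{-2\beta}.$$

*Proof.* Let $R=\lceil\log\beta\rceil$ and
$$S_i=\sum_{1\le|j|\le R}3^{-|j|}\sin x_{i+j},\qquad \ell_i=x_i-\pi+S_i .$$
Let $G$ decrease from $1$ to $0$ on $[-\frac1{10},\frac1{10}]$, with $-G'(y)$ proportional to $e^{-2\beta y^2/3}$. Define $\tilde W$ by the second formula in (10).

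Then $\tilde W-W=\sum e_i$, where $e_i=\hat G(\ell_i)-1\in[-1,1]$ is an odd function of $x$. Since $|S_i|\le1$, both $e_i$ and $\hat G'(\ell_i)$ vanish unless $|x_i|\ge\pi-1.1$. That event has $\mathbf P$-probability at most $e^{-1.4\beta}$.

We have $\mathbf Ee^{t\sin x_0}=I_0(\sqrt{\beta^2+t^2})/I_0(\beta)\le e^{t^2/2\beta}$ and $\sum_{j\ne0}9^{-|j|}=\frac14$. Hence
$$\mathbf Ee^{t\beta S_0^2}\le(1-t/2)^{-1/2}\qquad(0\le t<2). \tag{19}$$

Represent $x_0$ in $(0,2\pi)$ and put $y=\ell_0$. Given the other bonds, $y$ has density at most
$$(1+C/\beta)\sqrt{\beta/2\pi}\;e^{-2\beta+\beta(y-S_0)^2/2}.$$
Also $G'(y)^2\le(1+C/\beta)\frac{2\beta}{3\pi}e^{-4\beta y^2/3}$. A Gaussian integral gives
$$\beta^{-1}\mathbf E\big[G'(y)^2\mid(x_j)_{j\ne0}\big]\le(1+C/\beta)\,r\,\sqrt{3/5}\;e^{4\beta S_0^2/5}.$$

The quantity $|\nabla\ell_0|^2$ does not depend on $x_0$. Since $\sum_{j\in\mathbb Z}(3^{-|j|}-3^{-|j+1|})^2=1$, it is at most $1+C/\beta+C\sum_{1\le|j|\le R}3^{-|j|}x_j^2$. Use (19) with $t=\frac45$ for the main term, and Cauchy–Schwarz with $t=\frac85$ for the rest. This gives
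$$\beta^{-1}\mathbf E\big[\hat G'(\ell_0)^2|\nabla\ell_0|^2\big]\le r(1+C/\beta).$$

In $|\nabla\tilde W|^2=|\sum_i\hat G'(\ell_i)\nabla\ell_i|^2$ there are $O(nR)$ nonzero cross terms. Each has expectation $O(\beta e^{-2.8\beta})$. With Section 5.1, this proves the first bound.

For the second bound, $|e_0|=|G(y)-1_{\{y<S_0\}}|\le Ce^{-2\beta y^2/3}+1_{\{|y-S_0|\le|S_0|\}}$. By (19),
$$\mathbf Ee_0^2\le Ce^{-2\beta}\,\mathbf E\big[e^{4\beta S_0^2/5}+\sqrt\beta\,|S_0|e^{\beta S_0^2/2}\big]\le Ce^{-2\beta}.$$
If $i\ne j$ are at distance at most $2R$, then $|\mu(e_ie_j)|\le Ce^{-2.8\beta}$. For the remaining pairs, $e_i$ and $e_j$ are independent and centred under $\mathbf P$, so $|\mu(e_ie_j)|\le Ce^{-cn/\beta}e^{-2.8\beta}$. Sum over $i,j$ and use $n^2e^{-cn/\beta}\le C\beta^2$. ∎

### 5.3 Blocks

Let $N=\lfloor\min(n/2,\beta^2)\rfloor$ and $\gamma=4\pi^2\beta/N\asymp\beta^{-1}+\beta/n$. A *block* is a set of $N-1$ consecutive sites.

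Condition on the angles outside a block. Its $N$ bonds then have the law studied in Sections 2 and 3, with $N$ in place of $n$ and some twist $k_0$. Those sections apply with $\eta=\frac18$, because $N\le\beta^2$. In this subsection $\mu$, $p_k$, $a_k$ and $f_k$ refer to the block.

The Dirichlet form $\mathcal E^\circ$ of the block omits the derivative $\partial_{\theta_0}=-\sum_{j\neq0}\partial_{\theta_j}$. So $\mathcal E\le N\mathcal E^\circ$. Put $\omega_k=\min(p_k,p_{k+1})$ if $k,k+1\in\mathcal K$, and $\omega_k=0$ otherwise.

**Lemma 9.** Uniformly in the boundary condition,
$$\sum_k\omega_k(f_{k+1}-f_k)^2\le\frac{1+C\sqrt\gamma}{Nr}\,\mathcal E^\circ(f),\qquad\operatorname{Var}f\le\frac{1+C\sqrt\gamma}{4\pi^2\beta r}\,\mathcal E^\circ(f).$$

*Proof.* **First inequality.** For the saddle at bond $i$, let $u$ be the corresponding shift of the vector in (5). The direction $v$ is also represented by $u-u_0\mathbf 1$, which leaves $\theta_0$ fixed. Its squared norm is $\sigma/\lambda+Nu_0^2$, and $|u_0|\le C2^{-\operatorname{dist}(i,0)}$.

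Sum (9) over the saddles with $\operatorname{dist}(i,0)\ge2\log_2N$. This discards a fraction $O(\log N/N)$ of them. So Proposition 5 holds with $\mathcal E^\circ$ and the factor $1+C\sqrt\gamma$.

For $k\ge-\frac12$, (4) gives $h_k\le\bar h(b_k)\le2-cb_k$. The definition of $T_k$ then gives
$$1/T_k\ge Nr\,e^{c\beta b_k-Cb_k-C/N}.$$
By (7), $\Gamma_k\ge(1-C\sqrt\gamma)Nr\,\omega_k$. The case $k<-\frac12$ follows by the reflection $x\mapsto-x$.

**Second inequality.** Consider the birth–death chain on $\mathcal K$ with up-rates $u_k=\omega_k/p_k$ and down-rates $d_k=\omega_{k-1}/p_k$. For any real numbers $t_k$, its spectral gap is at least the minimum over edges $(k,k+1)$ of
$$\Xi_k=u_k+d_{k+1}-u_{k+1}e^{t_{k+1}}-d_ke^{-t_k}.$$
This is Chen's bound [Ch]. To prove it, take weights with $\mathsf w_k/\mathsf w_{k-1}=e^{t_k}$. For a nonconstant eigenfunction $g$, subtract the eigenvalue equations at $k$ and $k+1$, where $k$ maximises $|g_{k+1}-g_k|/\mathsf w_k$.

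Choose $t_k=\gamma\max(-1,\min(1,k\sqrt\gamma))$. By reflection we may assume $k\ge-\frac12$, so that $d_{k+1}=1\ge d_k$. Lemma 3(a) gives $u_{k+1}\le u_ke^{-\gamma\cos a_k+C\gamma^2}$. Hence
$$\Xi_k\ge\gamma u_k\cos a_k+(1-u_k)t_k-C\gamma^{3/2}.$$

* If $k\le\gamma^{-1/2}$, then $u_k$ and $\cos a_k$ are both $1-O(\sqrt\gamma)$.
* If $k>\gamma^{-1/2}$, then $t_k=\gamma$ and $u_k(1-\cos a_k)\le a_k^2e^{-c\beta a_k}\le C\beta^{-2}$.

In both cases $\Xi_k\ge\gamma(1-C\sqrt\gamma)$. If $\bar f$ is the $p$-weighted mean of the $f_k$, the first inequality gives
$$\sum p_k(f_k-\bar f)^2\le\frac{1+C\sqrt\gamma}{\gamma Nr}\,\mathcal E^\circ(f).$$
Lemma 3(b) and (c), applied to $f-\bar f$, give
$$\operatorname{Var}f\le(1+e^{-c\beta})\sum p_k(f_k-\bar f)^2+2Ne^\beta\mathcal E^\circ(f).$$
The last term is negligible, and $\gamma N=4\pi^2\beta$. ∎

### 5.4 Proof of Theorem B

Note that $4\pi^2\beta r=\frac{8\pi}3\beta e^{-2\beta}$.

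**Lower bound.** We use block dynamics and the path coupling method of Bubley and Dyer. Let $\mathcal P$ resample one of the $n$ blocks, chosen uniformly, from its conditional law.

By (18), there is $j_0\le C\beta$ with $\frac12\le\varpi_j\le\frac32$ for all $j\ge j_0$. The angles in a block form a random walk bridge. While at least $2j_0$ steps remain, the position $j_0$ steps ahead has density at least $\frac16$, whatever the current position. So two bridges with one common endpoint can be coupled to meet with probability at least $\frac16$ in each stretch of $j_0$ steps, and to agree afterwards. They then differ at no more than $8j_0$ sites on average.

Take two configurations that differ at one site. For $N-1$ blocks the disagreement disappears. For the two adjacent blocks, at most $8j_0$ new disagreements appear on average. The other blocks create none. So $\mathcal P$ contracts the Lipschitz seminorm for the Hamming distance by the factor $1-(N-1-16j_0)/n$.

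Every bounded function has finite seminorm, and $\mathcal P$ is self-adjoint. The same factor therefore bounds its spectrum on centred functions. With Lemma 9,
$$(N-1-16j_0)\operatorname{Var}_\mu f\le\sum_{\text{blocks}}\mu(\operatorname{Var}_{\text{block}}f)\le\frac{1+C\sqrt\gamma}{4\pi^2\beta r}\,(N-1)\,\mathcal E(f).$$
Since $j_0/N=O(\gamma)$, the lower bound follows.

**Upper bound.** Let $\mathsf p$ be the density on $\mathbb R$ of $\sum x_j$ under $\mathbf P$. It is symmetric and unimodal, being a convolution of such densities (Wintner's theorem). Also $\mu(W=k)=2\pi\mathsf p(2\pi k)/\varpi_n(0)$. Therefore
$$\varpi_n(0)\,\mu\big((2\pi W)^2\big)\ge\int(|y|-2\pi)_+^2\,\mathsf p(y)\,dy\ge\Big(\sqrt{n\mathbf Ex_0^2}-2\pi\Big)^2 .$$
As $\mathbf Ex_0^2=\beta^{-1}(1+O(1/\beta))$, Lemma 8 gives $\operatorname{Var}_\mu\tilde W\ge(1-C\sqrt\gamma)\,n/(4\pi^2\beta)$. Hence
$$\mathrm{gap}\le\frac{\mathcal E(\tilde W)}{\operatorname{Var}_\mu\tilde W}\le4\pi^2\beta r\,(1+C\sqrt\gamma).\qquad∎$$

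### 5.5 Proof of Theorem C

Now $\gamma\to0$. Fix $\vartheta\in\mathbb R$, and put $\chi=e^{i\vartheta W}$ and $\Lambda=|e^{i\vartheta}-1|^2$. We show that $\chi$ is an approximate eigenfunction of $-L/(nr)$ with eigenvalue $\Lambda$. All norms are $L^2$ norms.

Work first in a block. There $\chi$ equals $e^{i\vartheta k}$ on $D_k$, up to a unimodular constant independent of $k$. By Lemma 3(c) with $g=1$, the wells carry mass $1-o(1)$. By Lemma 3(a), $(p_k)$ is unimodal and $\max p_k=O(\sqrt\gamma)$. So $\sum(p_k-\omega_k)$ and $\sum(p_k-\omega_{k-1})$ are $o(1)$. Summation by parts and Cauchy–Schwarz give
$$\sum\omega_k(f_{k+1}-f_k)e^{-i\vartheta k}=(e^{i\vartheta}-1)\sum p_kf_ke^{-i\vartheta k}+o(1)\|f\| .$$
Bound the left side by Cauchy–Schwarz and the first inequality of Lemma 9. Then average over boundary conditions and blocks. On the whole ring we obtain, for all complex $f\in H^1$,
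$$\sqrt\Lambda\,|\mu(f\bar\chi)|\le(1+o(1))\big(\mathcal E(f)/nr\big)^{1/2}+o(1)\|f\|. \tag{20}$$

Take $f=(1-L/nr)^{-1}\chi$, and let
$$y_0=\mu(f\bar\chi)=\|f\|^2+\mathcal E(f)/nr\le1 .$$
From $y_0\le\|f\|$ and (20), we get $(1+\Lambda)y_0^2\le y_0+o(1)$. So $y_0\le(1+\Lambda)^{-1}+o(1)$.

Let $\tilde\chi$ be the piecewise linear interpolation of $k\mapsto e^{i\vartheta k}$, evaluated at $\tilde W$. By Lemma 8 and $ne^{-2\beta}\to0$,
$$\|\tilde\chi-\chi\|\to0,\qquad \mathcal E(\tilde\chi)/nr\le\Lambda+o(1).$$
Let $\mathfrak m$ be the spectral measure of $-L/(nr)$ at $\tilde\chi/\|\tilde\chi\|$. We have shown that $\int y\,d\mathfrak m\le\Lambda+o(1)$ and $\int(1+y)^{-1}d\mathfrak m\le(1+\Lambda)^{-1}+o(1)$. Consequently
$$\int\frac{(y-\Lambda)^2}{1+y}\,d\mathfrak m=\int\Big[(1+y)-2(1+\Lambda)+\frac{(1+\Lambda)^2}{1+y}\Big]d\mathfrak m\le o(1).$$
So $\mathfrak m$ converges to the point mass at $\Lambda$. Hence $\|e^{tL/(nr)}\chi-e^{-t\Lambda}\chi\|\to0$ for every $t\ge0$.

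By stationarity, the characteristic function of an increment of $W$ over a time $t/(nr)$, conditional on the past, converges in $L^2$ to $e^{-t(2-2\cos\vartheta)}$. Successive conditioning shows that the joint characteristic function of finitely many increments converges to that of the random walk. ∎
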